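\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{The Minimum Rank of Binary Matrices\\ with Prescribed Margins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper addresses the classical problem of finding the least real rank of a $(0,1)$-matrix with given row and column sums. We prove that the problem is NP-complete, so that, unless $\mathrm P=\mathrm{NP}$, it has no solution of the kind known for the term rank and the trace. We then determine the answer for almost all matrices: the margins of a uniformly random $n\times n$ matrix have minimum rank $\log_2 n+O(\log\log n)$. Along the way, we show that all tame margins are realized in logarithmic rank, and we find the minimum rank up to a logarithmic factor for sparse margins with comparable entries.
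\end{abstract}

\section{Introduction}

Given integer vectors $R$ and $S$, let $\cA(R,S)$ be the class of $(0,1)$-matrices with row sums $R$ and column sums $S$. Gale \cite{G} and Ryser \cite{R1} determined when this class is nonempty. Since then, a central theme has been to express the extreme values of a matrix invariant on $\cA(R,S)$ in terms of the margins alone. This was done for the maximum term rank and the extreme traces by Ryser, and for the minimum term rank by Haber \cite{H}. See \cite{B1,B2,R2} for surveys and \cite{BF,FCP} for later extensions. In each case, the answer is a formula that can be evaluated in polynomial time.

No such formula has been found for the ordinary rank; see \cite[Chapter~3]{B2}. Write $\rho(R,S)$ for the minimum real rank of a matrix in $\cA(R,S)$. The earlier work known to us concerns the regular case of $n\times n$ matrices with all line sums equal to $k$. There, the maximum rank was found by Houck and Paul \cite{HP}. Brualdi, Manber, and Ross \cite{BMR} bounded the minimum rank and computed it for small $k$, and further cases appear in \cite{PS}. J{\o}rgensen \cite{J} showed that each rank is compatible with only finitely many ratios $k/n$.

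This paper treats nonregular margins. We first show that deciding whether $\rho(R,S)$ is at most a given number is NP-complete (Theorem~\ref{thm:hard}). Assuming $\mathrm P\neq\mathrm{NP}$, this settles in the negative the existence of an efficiently computable formula. Hardness of rank minimization is familiar when entries of the matrix are prescribed \cite{BFS}. Here no entry is prescribed, and the line sums alone must force all of the structure.

It remains to estimate $\rho(R,S)$. Although there is one constraint for every row and column, very small rank usually suffices. If some real matrix with entries bounded away from $0$ and $1$ has margins $R$, $S$, then $\rho(R,S)$ is at most logarithmic (Theorem~\ref{thm:tame}). For margins of small density $p$ with comparable entries, it is $1/p$ up to a logarithmic factor (Corollary~\ref{cor:sparse}). For the margins of a random $n\times n$ matrix, it is $\log_2n+O(\log\log n)$ (Theorem~\ref{thm:typical}). The lower bound in the last statement comes from a theorem of Kupavskii and Weltge \cite{KW}; our contribution is the matching construction. We do not obtain an approximate formula valid for all margins.

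Section~\ref{sec:background} collects a rounding lemma and two lower bounds. In Section~\ref{sec:hardness}, we use the first lower bound to prove NP-completeness. Section~\ref{sec:halving} develops a halving construction and applies it to tame and sparse margins. In Section~\ref{sec:typical}, we refine the construction so that each binary digit of the margins costs only one unit of rank, which gives the sharp result for random margins. We close with examples in Section~\ref{sec:examples}.

\section{Background}\label{sec:background}

\subsection{Tables and margins}

A ``table'' is a $(0,1)$-matrix, and a ``line'' is a row or a column. By ``margins'' we mean nonnegative integer vectors $R=(r_1,\dots,r_m)$ and $S=(s_1,\dots,s_n)$ with the same total. All ranks are taken over $\mathbb R$.

Partitioning the rows and the columns of a matrix cuts it into ``blocks''. We will use two facts without comment. The rank of a matrix is at most the sum of the ranks of its blocks, and replacing a block by another one with the same margins preserves the margins of the whole matrix.

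\begin{Definition}
Let $0<\delta\leq 1/2$. The margins $R$, $S$ are ``$\delta$-tame'' if they are the line sums of a real matrix with all entries in $[\delta,1-\delta]$.
\end{Definition}

This is a variant of a condition used in asymptotic enumeration by Barvinok and Hartigan~\cite{BH}.

\subsection{Rounding}

The following standard lemma goes back to Baranyai \cite{Ba}.

\begin{Lemma}\label{lem:round}
Let $Z$ be a real matrix cut into blocks. There is an integer matrix in which every entry, every line sum, and every line sum of every block is the floor or the ceiling of the corresponding quantity for $Z$.
\end{Lemma}

\begin{proof}
The cells, the rows of blocks, and the full rows form a laminar family of sets of cells. So do the columns of blocks and the full columns. The incidence matrix of a union of two laminar families is totally unimodular \cite[Chapter~41]{Sch}. The required inequalities therefore define an integral polytope, and this polytope contains $Z$.
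\end{proof}

We call such an integer matrix a ``rounding'' of $Z$. Quantities that are already integers are unchanged by rounding. In particular, if integers $0\leq r_i\leq N$ have total $Nk$, then rounding the matrix with $N$ columns and entries $r_i/N$ gives a table with row sums $r_i$ and all column sums $k$.

\subsection{Two lower bounds}

\begin{Lemma}\label{lem:frobenius}
If $A\in\cA(R,S)$ has no zero lines, then
\[
\rank A\geq\nu(A):=\sum_{i,j}\frac{A_{ij}}{r_is_j}.
\]
\end{Lemma}

\begin{proof}
Let $M_{ij}=A_{ij}/\sqrt{r_is_j}$. By the Cauchy--Schwarz inequality,
\[
\Bigl(\sum_{i,j}M_{ij}x_iy_j\Bigr)^2\leq\sum_{i,j}A_{ij}\frac{x_i^2}{r_i}\cdot\sum_{i,j}A_{ij}\frac{y_j^2}{s_j}=\|x\|^2\|y\|^2.
\]
So the singular values of $M$ are at most $1$. Their squares sum to $\nu(A)$, and exactly $\rank A$ of them are nonzero.
\end{proof}

\begin{Theorem}[Kupavskii--Weltge \cite{KW}]\label{thm:KW}
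Suppose that $U,V\subset\mathbb R^d$ both span $\mathbb R^d$ and that $\langle u,v\rangle\in\{0,1\}$ for all $u\in U$ and $v\in V$. Then $|U|\,|V|\leq(d+1)2^d$.
\end{Theorem}

\begin{Corollary}\label{cor:distinct}
Suppose that $R$ takes $u$ distinct values and $S$ takes $v$ distinct values. If $A\in\cA(R,S)$ has rank $d$, then $uv\leq(d+1)2^d$.
\end{Corollary}

\begin{proof}
Write $A=XY$ with inner dimension $d$, and apply Theorem~\ref{thm:KW} to the rows of $X$ and the columns of $Y$. Lines of $A$ with different sums give different vectors.
\end{proof}

\section{A reduction from 3-partition}\label{sec:hardness}

An instance of ``distinct 3-partition'' consists of distinct positive integers $a_1,\dots,a_{3t}$ with total $tB$. The question is whether they can be divided into $t$ triples of sum $B$. Hulett, Will, and Woeginger \cite{HWW} proved that this problem is NP-complete even when the integers are written in unary. After adding a common, polynomially bounded integer to all the $a_k$, we may assume that $a_k\geq2$ and
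\begin{equation}\label{eqn:window}
B/4<a_k<B/2.
\end{equation}

We associate margins to such an instance. Put
\[
L=12tB^4+2,\qquad u_k=\frac1{a_k},\qquad h_k=\Bigl\lfloor\frac{L}{1-u_k}\Bigr\rfloor,
\]
so that $L\leq h_k\leq2L$. There are three kinds of lines:
\begin{itemize}\itemsep=0pt
\item for each $k$, a class $C_k$ of $a_k$ columns, each with sum $h_k$;
\item for each $k$, exactly $h_k-1$ rows ``of type $k$'', each with sum $a_k$;
\item $t$ ``long'' rows, each with sum $B$.
\end{itemize}
Both margins have total $\sum_ka_kh_k$, and their lengths are polynomial in $t$ and $B$. The class is nonempty: let every row of type $k$ be the indicator of $C_k$, and divide the $tB$ columns evenly among the long rows.

The numbers $h_k$ are chosen so that Lemma~\ref{lem:frobenius} penalizes every $1$ that a row of type $k$ places outside $C_k$.

\begin{Lemma}\label{lem:rigid}
Let $A$ be a table with these margins and with $\rank A\leq3t$. Then for every $k$, some row of $A$ is the indicator of $C_k$.
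\end{Lemma}

\begin{proof}
Let $n_{kl}$ be the number of $1$'s in rows of type $k$ and columns of $C_l$. We have
\begin{equation}\label{eqn:counts}
\sum_ln_{kl}=(h_k-1)a_k,\qquad\sum_kn_{kl}\leq h_la_l.
\end{equation}
Discarding the long rows from the sum defining $\nu(A)$ and using $L/h_l\geq1-u_l$, we get
\[
L\nu(A)\geq\sum_{k,l}n_{kl}u_k(1-u_l)
=\sum_{k,l}n_{kl}\Bigl(u_k-\frac{u_k^2}2-\frac{u_l^2}2+\frac{(u_k-u_l)^2}2\Bigr).
\]
By \eqref{eqn:counts}, the first three terms contribute at least
\[
\sum_k\Bigl((h_k-1)\Bigl(1-\frac{u_k}2\Bigr)-\frac{h_ku_k}2\Bigr)\geq\sum_k\bigl(h_k(1-u_k)-1\bigr)\geq3t(L-2).
\]
The $a_k$ are distinct, so $|u_k-u_l|\geq B^{-2}$ for $k\neq l$. Lemma~\ref{lem:frobenius} gives $\nu(A)\leq3t$, and hence
\[
\sum_{k\neq l}n_{kl}\leq12tB^4<L-1.
\]
There are at least $L-1$ rows of type $k$. One of them therefore has all of its $a_k$ ones in $C_k$.
\end{proof}

\begin{Theorem}\label{thm:hard}
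Given margins $R$, $S$ with $\cA(R,S)\neq\varnothing$ and an integer $d$, it is NP-complete to decide whether $\rho(R,S)\leq d$.
\end{Theorem}

\begin{proof}
A table of rank at most $d$ is a certificate, so the problem is in NP. We claim that the margins above satisfy $\rho(R,S)\leq3t$ if and only if the instance of distinct 3-partition has a solution.

Given a solution, let every row of type $k$ be the indicator of $C_k$. For each triple, let one long row be the indicator of the union of the three corresponding classes. This table has the required margins and rank $3t$.

Conversely, let $A$ have these margins and rank at most $3t$. By Lemma~\ref{lem:rigid}, its row space is spanned by the indicators of $C_1,\dots,C_{3t}$. So every row is the indicator of a union of classes. By \eqref{eqn:window}, a row of type $k$ consists of a single class, which must be $C_k$ because the sizes are distinct. The column sums now show that each class lies in exactly one long row. By \eqref{eqn:window} again, each long row consists of three classes. These triples form a solution.
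\end{proof}

\section{Halving and tame margins}\label{sec:halving}

We now turn to upper bounds. We first treat tables whose column sums are all equal, and then cut a general table into blocks that are almost of this form or of its transpose.

\subsection{Constant column sums}

The idea is to spend a bounded number of columns on making all the remaining row sums even. The other columns can then be taken in identical pairs.

\begin{Lemma}\label{lem:halving}
Let $0<\delta\leq1/2$ and $C=\lceil2/\delta\rceil$. Let $m$, $N$, $k$ be positive integers with $p=k/m\in[\delta,1-\delta]$. Suppose that the integers $r_1,\dots,r_m\in[0,N]$ have total $Nk$ and satisfy
\begin{equation}\label{eqn:invariant}
|r_i-pN|\leq2+\frac\delta2(N+C+1).
\end{equation}
Then there is an $m\times N$ table with row sums $r_i$ and all column sums $k$ that has at most $(C+1)\log_2N+7C+2$ distinct columns.
\end{Lemma}

\begin{proof}
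We use induction on $N$. If $N\leq7C+2$, any table with these margins will do, and one exists by rounding. Otherwise, choose $c\in\{C,C+1\}$ with $c\equiv N\pmod2$, and put $N'=(N-c)/2$. Then $N'\geq3C+1$.

Let $y_i$ be the integer with $y_i\equiv r_i\pmod 2$ and $pc-2<y_i\leq pc$. Since $pc\geq2$ and $(1-p)c\geq2$, both $y_i$ and $y_i+2$ lie in $[0,c]$. Moreover,
\[
\sum_iy_i\leq ck\leq\sum_i(y_i+2),\qquad\sum_iy_i\equiv Nk\equiv ck\pmod2.
\]
We can therefore choose $x_i\in\{y_i,y_i+2\}$ with total $ck$. By rounding, there is an $m\times c$ table $X$ with row sums $x_i$ and column sums $k$.

The integers $r_i'=(r_i-x_i)/2$ have total $N'k$. As $|x_i-pc|\leq2$, they satisfy
\[
|r_i'-pN'|\leq2+\frac\delta4(N+C+1)\leq2+\frac\delta2(N'+C+1)\leq\delta N'.
\]
The last inequality uses $2\leq\delta C$ and $N'\geq3C+1$. So $r_i'\in[0,N']$, and \eqref{eqn:invariant} holds for the new data. Let $A'$ be the table given by induction. Then $(X\mid A'\mid A')$ has the required margins, and it has at most $C+1$ more distinct columns than $A'$.
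\end{proof}

The next statement removes the divisibility condition.

\begin{Proposition}\label{prop:block}
Let $0<\delta\leq1/2$ and $p\in[\delta,1-\delta]$. Let $A$ be an $m\times N$ table whose row sums satisfy $|r_i-pN|\leq\delta N/20+1$ and whose column sums differ from each other by at most $1$. Then some table with the same margins has rank $O_\delta(\log(2N))$.
\end{Proposition}

\begin{proof}
If $\min(m,N)\leq100/\delta$, take $A$ itself. Otherwise, every $r_i/N$ is within $0.06\delta$ of $p$, and so is the density $\bar p$ of $A$. Divide the columns into at most two groups according to their sums. Say that group $g$ has $N_g$ columns of sum $p_gm$. Then $|p_g-\bar p|\leq0.01\delta$.

Consider the matrix with one column for each group and entries
\[
z_{ig}=N_g\Bigl(\frac{r_i}N+p_g-\bar p\Bigr).
\]
Its row sums are $r_i$, and its column sums are the integers $N_gp_gm$. We have $|z_{ig}-p_gN_g|\leq0.12\delta N_g$, and in particular $z_{ig}\in[0,N_g]$. Round this matrix. Column $g$ of the rounding is a list of row sums satisfying the hypotheses of Lemma~\ref{lem:halving} with the parameters $\delta/2$, $N_g$, $p_g$. Placing the resulting tables side by side proves the proposition.
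\end{proof}

\subsection{Tame margins}

To treat both margins at once, we let the row sums vary on two quarters of the matrix and the column sums vary on the other two.

\begin{Theorem}\label{thm:tame}
If $R$, $S$ are $\delta$-tame margins of lengths $m$, $n$, then
\[
\rho(R,S)=O_\delta(\log(m+n)).
\]
\end{Theorem}

\begin{proof}
Let $Z$ be a real matrix witnessing tameness. Rounding $Z$ shows that the class is nonempty, so we may assume that $m,n\geq2$. Split the rows into sets $X_1$, $X_2$ of size at least $m/3$, and the columns into sets $Y_1$, $Y_2$ of size at least $n/3$. Subdivide each $X_e$ into $O(1/\delta)$ classes on which $r_i$ varies by at most $\delta n/60$. Likewise, subdivide each $Y_f$ into $O(1/\delta)$ classes on which $s_j$ varies by at most $\delta m/60$.

For a row class $I$ and a column class $J$, let $r_I$, $s_J$, and $z_{IJ}$ be the averages of the $r_i$ on $I$, the $s_j$ on $J$, and the entries of $Z$ on $I\times J$. For $i\in I\subset X_e$ and $j\in J\subset Y_f$, define
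\[
Z'_{ij}=\begin{cases}
z_{IJ}+(r_i-r_I)/|Y_f|&\text{if }e=f,\\
z_{IJ}+(s_j-s_J)/|X_e|&\text{if }e\neq f.
\end{cases}
\]
In row $i$, the terms $z_{IJ}$ sum to $r_I$, the corrections of the first kind sum to $r_i-r_I$, and those of the second kind sum to $0$. The same calculation applies to columns, so $Z'$ has margins $R$, $S$. Also, $|Z'_{ij}-z_{IJ}|\leq\delta/20$.

Round $Z'$ with respect to the blocks $I\times J$. The result is a table in $\cA(R,S)$. In a block with $e=f$, the columns of $Z'$ are identical. The rounded block therefore satisfies the hypotheses of Proposition~\ref{prop:block} with $p=z_{IJ}$. In a block with $e\neq f$, the transpose satisfies them. So each of the $O(1/\delta^2)$ blocks can be replaced by one of rank $O_\delta(\log(m+n))$.
\end{proof}

\subsection{Sparse margins}

At low density, Lemma~\ref{lem:frobenius} forces the rank to be large. For margins with comparable entries, this bound is correct up to a logarithm.

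\begin{Corollary}\label{cor:sparse}
Let $K\geq1$. Suppose that $R$, $S$ have total $T=pmn$, where $0<p\leq1/(100K^2)$, and that
\[
pn/K\leq r_i\leq Kpn,\qquad pm/K\leq s_j\leq Kpm
\]
for all $i$, $j$. Then $\cA(R,S)\neq\varnothing$, and
\[
\frac1{K^2p}\leq\rho(R,S)\leq O_K\Bigl(\frac{\log(m+n)}p\Bigr).
\]
\end{Corollary}

\begin{proof}
The ``product matrix'' $(r_is_j/T)$ has margins $R$, $S$ and entries in $[0,1]$, so the class is nonempty by rounding. Every table $A$ in it has $\nu(A)\geq T/(K^2p^2mn)$, which is the lower bound.

For the upper bound, we may assume that $pm,pn\geq4K$, since the rank is at most $\min(m,n)$. Let $t=\lfloor1/(100K^2p)\rfloor$. List the row indices in order, repeating $i$ exactly $r_i$ times, and do the same for the columns. Cut both lists at the same places into $t$ segments whose lengths lie in $[T/(2t),2T/t]$. Each index occurs in at most two segments.

Every segment defines a pair of margins, whose product matrix has entries at most $2K^2pt\leq1/50$. The sum of these $t$ product matrices has margins $R$, $S$ and entries in $[0,1]$. Round it to a table, and delete the fewer than $2t$ lines that occur in two segments. This lowers the rank by less than $2t$ and leaves a block diagonal table with $t$ blocks.

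Each remaining line has lost at most two $1$'s, so it keeps at least half of its sum. The total of a block is at most the length of its segment and falls short of it by at most $2Kp(m+n)\leq T/(4t)$. It therefore lies in $[T/(4t),2T/t]$. It follows that the product matrix of each block has entries between $1/(1600K^4)$ and $1/25$. Applying Theorem~\ref{thm:tame} to the $t$ blocks completes the proof.
\end{proof}

\begin{Remark}
For large $t$, the margins of Section~\ref{sec:hardness} satisfy these hypotheses with $K=4$. So the exact problem is already NP-complete in the range covered by Corollary~\ref{cor:sparse}.
\end{Remark}

\section{The minimum rank of typical margins}\label{sec:typical}

The line sums of a random $n\times n$ table fluctuate on the scale $\sqrt n$, so each carries about $\frac12\log_2n$ binary digits. The halving construction spends several distinct columns on each digit. In this section, we reduce the cost to one.

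\subsection{Margins close to one half}

A checkerboard table of positive even order has rank $2$, and half of the entries in each line are $1$. Small errors in these margins can be corrected cheaply, provided that their total is also small.

\begin{Lemma}\label{lem:small}
Let $L\geq1$ be an integer and $w\geq200L$. Let $R$, $S$ be margins of length $w$, and write $r_i=w/2+\alpha_i$ and $s_j=w/2+\beta_j$. If all $|\alpha_i|$, all $|\beta_j|$, and $|\sum_i\alpha_i|$ are at most $L$, then $\cA(R,S)$ contains a table of rank $O(\log(2L))$.
\end{Lemma}

\begin{proof}
Choose $u\in\{100L,100L+1\}$ with $u\equiv w\pmod2$. Let $P$ be a set of $u$ rows and $Q$ a set of $u$ columns. For $i\in P$ and $j\in Q$, put
\[
\alpha_i'=\alpha_i-\frac1u\sum_{l\notin Q}\beta_l,\qquad\beta_j'=\beta_j-\frac1u\sum_{l\notin P}\alpha_l.
\]
These numbers have absolute value at most $3L$. The sums $\sum_{i\in P}\alpha_i'$ and $\sum_{j\in Q}\beta_j'$ have a common value $\tau$. Let $Z$ be a checkerboard on $P^c\times Q^c$, and elsewhere set
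\[
Z_{ij}=\begin{cases}
1/2+\alpha_i/u&\text{if }i\notin P,\ j\in Q,\\
1/2+\beta_j/u&\text{if }i\in P,\ j\notin Q,\\
1/2+(\alpha_i'+\beta_j')/u-\tau/u^2&\text{if }i\in P,\ j\in Q.
\end{cases}
\]
Then $Z$ has margins $R$, $S$ and entries in $[0,1]$. Round it with respect to the four blocks. The checkerboard is unchanged. Proposition~\ref{prop:block}, with $p=\delta=1/2$ and $N=u$, applies to the block $P^c\times Q$ and to the transpose of $P\times Q^c$.

The line sums of the block $P\times Q$ are now within $4L$ of $u/2$. The third formula for $Z$, applied to these new deviations, gives a real matrix with the same line sums and entries within $0.12$ of $1/2$. So Theorem~\ref{thm:tame} applies to this block. Each of the three replacements has rank $O(\log u)$.
\end{proof}

\subsection{Binary codes for rows}\label{sec:codes}

For the rest of the section, $R$ and $S$ are the margins of a uniformly random $n\times n$ table, and $n$ is large. Write $r_i=n/2+\alpha_i$ and $s_j=n/2+\beta_j$. Let $\ell=\log n$, and define integers $a$, $b$, $N$ by
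\[
\frac{\sqrt n}{2\ell}<2^a\leq\frac{\sqrt n}\ell,\qquad b=\lfloor a/2\rfloor,\qquad N=\lceil\ell^3\rceil.
\]
We will realize the deviations $\alpha_i$ in a narrow strip. Its columns come in classes of identical columns:
\begin{itemize}\itemsep=0pt
\item ``digit'' classes $D_0,\dots,D_{a-1}$, where $D_k$ has size $2^k$;
\item ``spare'' classes, one of size $2^b$ and one or two of size $1$;
\item $N$ ``large'' classes of size $2^a$.
\end{itemize}
The number of spare classes of size $1$ is chosen so that the total width $w$ has the parity of $n$. Note that $w=\Theta(\sqrt n\,\ell^2)$.

Row $i$ is to have sum $x_i=w/2+\alpha_i$ in the strip, which is an integer. Toss an independent fair coin for each spare class to decide whether row $i$ contains it. Subtract the sizes of the chosen spare classes from $x_i$, and write the result as
\[
\sum_{k=0}^{a-1}d_{ik}2^k+2^ah_i,\qquad d_{ik}\in\{0,1\},\quad h_i\in\mathbb Z.
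\]
The coins and the digits $d_{ik}$ form the ``code'' of row $i$. Define the codes of the columns in the same way.

\begin{Lemma}\label{lem:random}
There is a constant $c>0$ such that, with probability tending to $1$, the following statements and their analogs for columns hold.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] All $|\alpha_i|$ are at most $\sqrt n\,\ell$, and $|\sum_i\alpha_i|\leq n\ell$.
\item[$(2)$] Every integer within $\sqrt n$ of $n/2$ occurs at least $c\sqrt n$ times in $R$.
\item[$(3)$] Whenever values are prescribed at $k$ positions of the code, the number of rows having these values is within $n^{0.55}$ of $n2^{-k}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The row sums are independent binomial variables. Statement (1) follows from Hoeffding's inequality. By Stirling's formula, each value in (2) has probability $\Theta(n^{-1/2})$, so (2) follows from the Chernoff bound and a union bound.

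The nontrivial Fourier coefficients of the distribution of $r_i$ modulo $2^a$ have absolute value at most $\cos(\pi/2^a)^n=\exp(-\Omega(\ell^2))$. Hence each code is within $\exp(-\Omega(\ell^2))$ of uniform in total variation. The codes of different rows are independent, and there are at most $3^{a+3}\leq n$ prescriptions. Hoeffding's inequality and a union bound give (3). The columns are treated identically.
\end{proof}

From now on, fix an outcome with these properties.

\subsection{Carry moves}

The codes give correct row sums, but they balance the column sums only up to an error of $O(n^{0.55})$. We remove this error by changing a few codes.

Fix a spare class, of size $2^e$. Let $0\leq k\leq b$ if $e=0$, and let $b\leq k\leq a$ if $e=b$. The ``carry move'' $M_k$ for this spare class acts on one row as follows:
\begin{itemize}\itemsep=0pt
\item remove the spare class and the classes $D_e,\dots,D_{k-1}$;
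\item add the class $D_k$ if $k<a$, or increase $h_i$ by $1$ if $k=a$.
\end{itemize}
Since $2^e+(2^e+\dots+2^{k-1})=2^k$, the row sum is preserved. The move or its inverse is available in a row precisely when the code has prescribed values at certain positions, of which there are at most $b+3$.

\begin{Proposition}\label{prop:strip}
Let $P$ be a set of $w$ rows with $|\sum_{i\notin P}\alpha_i|\leq2n\ell$. There is a table with $w$ columns and row sums $(x_i)_{i\notin P}$ whose column sums are within $O(1)$ of their mean and whose rank is at most $a+O(\log\log n)$.
\end{Proposition}

\begin{proof}
Let $\kappa$ be the integer part of the mean column sum $(n-w)/2+w^{-1}\sum_{i\notin P}\alpha_i$. Then $\kappa=n/2+O(n^{0.55})$. The ``error'' of a digit or spare class is the number of rows outside $P$ that contain it, minus $\kappa$. By Lemma~\ref{lem:random}\,(3), all errors are initially $O(n^{0.55})$. The same statement shows that each carry move, and each inverse move, is initially available in at least
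\[
n2^{-b-3}-n^{0.55}-w\geq n^{0.7}
\]
rows outside $P$. We will make $O(\ell n^{0.55})$ moves in all, so each can be made in a row that has not been changed before.

For a spare class of size $2^e$, the move $M_e$ exchanges it for $D_e$. Using these moves and their inverses, make the error of every spare class $0$. The other errors remain $O(n^{0.55})$.

Next, treat $k=0,\dots,a-1$ in order. Use a spare class of size $1$ if $k<b$, and the one of size $2^b$ otherwise. Applying $M_k$ in one row and the inverse of $M_{k+1}$ in another raises the error of $D_k$ by $2$. It lowers the error of $D_{k+1}$ by $1$, or lowers $\sum_ih_i$ by $1$ if $k=a-1$. No other error changes. By repeating this operation or its inverse, make the error of $D_k$ equal to $0$ or $1$. Up to rounding, only half of each error is passed to the next class. So all errors stay $O(n^{0.55})$, and the number of moves is as claimed.

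The digit and spare columns now have sums $\kappa$ or $\kappa+1$. They span a space of dimension at most $a+3$, and there are at most $3\cdot2^a$ of them. It remains to give row $i$ exactly $h_i$ large classes. Counting all the $1$'s in the strip, and using Lemma~\ref{lem:random}\,(1), we find
\[
\frac1N\sum_{i\notin P}h_i=\kappa+O(1),\qquad|h_i-N/2|\leq2\ell^2+O(1)\leq N/40.
\]
Round the matrix with $N$ columns and entries $h_i/N$, and apply Proposition~\ref{prop:block} with $p=\delta=1/2$. This gives a table of rank $O(\log N)$ with row sums $h_i$ and column sums $\kappa+O(1)$. Repeating each of its columns $2^a$ times fills the large classes.
\end{proof}

\subsection{Assembling the table}

We can now determine the minimum rank for the margins of almost every table.

\begin{Theorem}\label{thm:typical}
Let $R$, $S$ be the margins of a uniformly random $n\times n$ table. With probability tending to $1$,
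\[
\rho(R,S)=\log_2n+O(\log\log n).
\]
\end{Theorem}

\begin{proof}
Assume the conclusions of Lemma~\ref{lem:random}. By (2), each of $R$ and $S$ takes at least $\sqrt n$ distinct values. Corollary~\ref{cor:distinct} gives $n\leq(\rho+1)2^\rho$ for $\rho=\rho(R,S)$, and hence
\[
\rho\geq\log_2n-\log_2(1+\log_2n).
\]

For the upper bound, let $L=\lceil\ell^3\rceil$, so that $w=o(L\sqrt n)$. By (2), we can choose a set $P$ of $w$ rows with $|\alpha_i|\leq L$. Put
\[
T=\sum_{i\notin P}\alpha_i,\qquad\mu=T/w.
\]
By (1), we have $|T|\leq2n\ell$, and so $\mu=O(\sqrt n/\ell)$. By (2) for columns, there are $w$ columns with $\beta_j\in[\mu-L,\mu]$, and there are $w$ columns with $\beta_j\in[\mu,\mu+L]$. Pass from the first set to the second by exchanging one column at a time. The sum of the $\beta_j$ starts at or below $T$, ends at or above $T$, and changes by at most $2L$ at each step. So some set $Q$ of $w$ columns satisfies
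\begin{equation}\label{eqn:Q}
|\beta_j-\mu|\leq L\quad\text{for }j\in Q,\qquad\Bigl|\sum_{j\in Q}\beta_j-T\Bigr|\leq L.
\end{equation}
Since $\sum_j\beta_j=\sum_i\alpha_i$, it follows that
\begin{equation}\label{eqn:Qc}
\Bigl|\sum_{j\notin Q}\beta_j\Bigr|\leq\Bigl|\sum_{i\in P}\alpha_i\Bigr|+L\leq2wL\leq2n\ell.
\end{equation}

Fill $P^c\times Q^c$ with a checkerboard, recalling that $n-w$ is even. Fill $P^c\times Q$ using Proposition~\ref{prop:strip}, and fill $P\times Q^c$ using its analog for columns, which applies by \eqref{eqn:Qc}. Every row outside $P$ and every column outside $Q$ now has the correct sum.

It remains to fill the corner $P\times Q$. A column $j\in Q$ and a row $i\in P$ still need
\[
\frac w2+\beta_j-\mu+O(1)\qquad\text{and}\qquad\frac w2+\alpha_i-\frac1w\sum_{j\notin Q}\beta_j+O(1)
\]
ones, respectively. By \eqref{eqn:Q} and \eqref{eqn:Qc}, these integers are within $4L$ of $w/2$. The row and column requirements have the same total, namely
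\[
\frac{w^2}2+\sum_{j\in Q}\beta_j-T,
\]
which is within $L$ of $w^2/2$. Lemma~\ref{lem:small}, with $4L$ in place of $L$, fills the corner with a table of rank $O(\log\log n)$. Adding the ranks of the four blocks gives
\[
\rho\leq2a+O(\log\log n)\leq\log_2n+O(\log\log n).\qedhere
\]
\end{proof}

\begin{Corollary}
With probability tending to $1$, the ranks of the tables having the same margins as a random $n\times n$ table form an interval of integers $[\rho,n]$, where $\rho=\log_2n+O(\log\log n)$.
\end{Corollary}

\begin{proof}
By a theorem of Koml\'os \cite{K}, the random table itself is nonsingular with probability tending to $1$. By a theorem of Ryser \cite{R1}, any two tables with the same margins are joined by a sequence of interchanges of $2\times2$ submatrices. An interchange adds a matrix of rank $1$, so it changes the rank by at most $1$.
\end{proof}

\section{Examples}\label{sec:examples}

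\subsection{Tame margins with many values}

Let $n$ be large and even, let $q=\lfloor n/10\rfloor$, and put $r_i=s_i=n/2+\alpha_i$, where $\alpha_i\in\{0,\dots,q-1\}$ is the residue of $i$ modulo $q$. The real matrix with entries
\[
\frac12+\frac{\alpha_i+\alpha_j}n-\frac1{n^2}\sum_k\alpha_k
\]
has these margins, so they are $1/4$-tame. Corollary~\ref{cor:distinct} gives $\rho(R,S)\geq2\log_2n-O(\log\log n)$. Thus the order of growth in Theorem~\ref{thm:tame} is optimal, and tame margins can require asymptotically at least twice the rank of typical ones. At the other extreme, the margins $r_i=s_i=n/2$ are also tame and are realized by a checkerboard.

\subsection{Margins of full minimum rank}

For $R=S=(1,\dots,1)$, every table is a permutation matrix. Here $\rho(R,S)=n=1/p$, so the lower bound of Corollary~\ref{cor:sparse} is attained with $K=1$.

For $R=S=(n,n-1,\dots,1)$, the only table has $A_{ij}=1$ exactly when $i+j\leq n+1$, and again $\rho(R,S)=n$. These margins have density tending to $1/2$. So the tameness hypothesis in Theorem~\ref{thm:tame} cannot be replaced by a hypothesis on the density alone.

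\end{document}
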